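\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\R}{\mathbb R}
\newcommand{\MS}{\operatorname{SS}}
\newcommand{\ms}{\operatorname{ss}}
\newcommand{\Ham}{\operatorname{Ham}_c}
\newcommand{\sh}{\mathrm{sh}}


\title{A converse to the involutivity theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract} Guillermou and Viterbo proved that microsupports of sheaves are $\gamma$-coisotropic, a property defined by means of the spectral norm of Hamiltonian diffeomorphisms. We prove a converse. Every $\gamma$-coisotropic set is the closure of a union of local microsupports, and a stratified Lagrangian is $\gamma$-coisotropic at a point if and only if it contains a local microsupport through that point. It follows that $\gamma$-coisotropy depends on the coefficient field, and is strictly stronger than Usher's local rigidity.
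\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A submanifold of a symplectic manifold is coisotropic if each tangent space contains its symplectic orthogonal. Many closed sets that occur in symplectic geometry behave as if they were coisotropic, but have no tangent spaces. Three definitions have been proposed for a closed set $V$, and they all give the usual notion for submanifolds:
\begin{enumerate}
\item[{\rm (i)}] \emph{Involutivity} in the sense of Kashiwara and Schapira \cite[Definition 6.5.1]{KS}. This is a condition on the tangent cones of $V$.
\item[{\rm (ii)}] \emph{Local rigidity} in the sense of Usher \cite{Usher}. This asks that a Hamiltonian diffeomorphism supported near a point of $V$ needs a definite Hofer norm in order to move $V$ off a given ball around that point.
\item[{\rm (iii)}] \emph{$\gamma$-coisotropy} in the sense of Viterbo \cite{ViterboSupports}. This is the same condition for the spectral norm $\gamma$, taken with coefficients in a field $k$.
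\end{enumerate}
The third condition implies the other two \cite[Section 1]{GV}.

Sheaves supply many examples. The involutivity theorem \cite[Theorem 6.5.4]{KS} says that microsupports satisfy (i), and Guillermou and Viterbo \cite{GV} showed that they satisfy (iii). With Tamarkin's additional variable \cite{Tamarkin}, microsupports need not be conic, and they include the $\gamma$-supports of limits of exact Lagrangians \cite{AGHIV}. This leaves the question of a converse: If a set is $\gamma$-coisotropic, is there a sheaf that is responsible for it? The difficulty is that one has to construct Hamiltonian diffeomorphisms from the mere absence of sheaves.

Here we give the following answer (Theorem~\ref{thm:main}). Call the intersection of a microsupport with an open set a local microsupport. Let $V^\sh$ be the union of all local microsupports contained in $V$, and let $V^\gamma$ be the set of points at which $V$ is $\gamma$-coisotropic. Then for every closed set $V$,
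\[
V^\sh\subset V^\gamma\subset \overline{V^\sh}.
\]
The first inclusion is the theorem of Guillermou--Viterbo, and the second is new. If $V$ has a Whitney stratification with isotropic strata, for example if $V$ is a subanalytic Lagrangian, we prove the exact equality
\[
V^\sh=V^\gamma .
\]
We do not know whether this equality holds for all closed sets.

The equality turns the $\gamma$-coisotropy of a Lagrangian singularity into a question of algebra. We use this to decide two further questions that seem to have been open, namely whether (iii) is independent of $k$, and whether (ii) and (iii) are equivalent. Both answers are negative. There is a polyhedral Lagrangian cone that is $\gamma$-coisotropic precisely in characteristic $2$, and there is a polyhedral Lagrangian that is locally rigid, but $\gamma$-coisotropic over no field (Corollary~\ref{cor:fields}).

The proof has two steps. We first show that a Hamiltonian $H\geq 0$ can be cut off along $V$, with arbitrarily small effect in the spectral norm, provided that $V$ carries no sheaf in any superlevel set of $H$. We then write a general Hamiltonian as the difference of two functions whose superlevel sets are almost round balls around the given point.

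Cutting off Hamiltonians along small sets goes back to Humili\`ere \cite{Humiliere}, and Viterbo \cite{ViterboSupports} extended his results to nowhere $\gamma$-coisotropic sets. There the failure of $\gamma$-coisotropy is the hypothesis, while for us it is the conclusion. Spectral invariants themselves are known to depend on the coefficients, cf.~Kawamoto--Shelukhin \cite{KawamotoShelukhin}. Our examples are local relatives of the Weinstein domains of Abouzaid--Seidel \cite{AbouzaidSeidel} and Lazarev--Sylvan \cite{LazarevSylvan}, whose Floer theory vanishes in prescribed characteristics.

\section{The two sides}

All notions considered here are local, so we work in $\R^{2n}=T^\ast\R^n$, with points $z=(x,p)$. We write $B_r(z)$ for open balls, $B_r=B_r(0)$, and $\Ham(U)$ for the group of time one maps of Hamiltonians with compact support in $U$. The flow $\varphi_H^s$ of $H$ is normalized by $\dot x=-\partial_pH$, $\dot p=\partial_xH$.

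Fix a field $k$, and let $\mathcal D(X)$ be the unbounded derived $\infty$-category of sheaves of $k$-vector spaces on a manifold $X$. No finiteness condition is imposed. We use the microsupport $\MS$ and its basic properties from \cite[Chapter V]{KS}; for unbounded complexes, see \cite{RobaloSchapira}, \cite{Guillermou} and \cite[Section 3]{GV}. Coordinates on $T^\ast(X\times\R)$ are denoted $(x,t;\xi,\tau)$.

\begin{definition} For $F\in \mathcal D(X\times \R)$, let $\ms(F)\subset T^\ast X$ be the closure of
\[
\{(x,-\xi/\tau)\mid (x,t;\xi,\tau)\in \MS(F),\ \tau>0\}.
\]
A local microsupport is a subset of $\R^{2n}$ of the form $\ms(F)\cap W$, with $F\in\mathcal D(\R^n\times\R)$ and $W$ open. A closed set $V$ carries a sheaf in $W$ if $\emptyset\neq\ms(F)\cap W\subset V$ for some $F$. We let $V^\sh$ be the union of the local microsupports contained in $V$.
\end{definition}

For a continuous function $f$, put $e(f)=k_{\{t\geq f(x)\}}$. If $f$ is smooth then $\ms(e(f))$ is the graph of $df$, and if $f$ is convex it is the graph of the subdifferential. For $f\leq g$ there is a restriction map $e(f)\to e(g)$, with fibre $k_{\{f\leq t<g\}}$. We denote by $\star$ the convolution with proper supports on the group $\R^n\times\R$, and by $T_c$ the translation by $c$ in the variable $t$. The Tamarkin category consists of those $F$ for which $k_{\{0\}\times[0,\infty)}\star F\to F$ is an isomorphism. Its objects come with canonical maps $F\to T_cF$ for $c\geq 0$.

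The following facts will be used repeatedly.
\begin{enumerate}
\item[{\rm (S1)}] Both $\MS(\bigoplus_j F_j)$ and $\MS(\prod_j F_j)$ lie in the closure of $\bigcup_j\MS(F_j)$ \cite[Section 3]{GV}.
\item[{\rm (S2)}] If $E$ has compact support, then every point of $\MS(E\star F)$ is of the form $(v+v';\zeta)$ with $(v;\zeta)\in\MS(E)$ and $(v';\zeta)\in \MS(F)$ \cite[Propositions 5.4.1, 5.4.4]{KS}.
\item[{\rm (S3)}] If the variable dual to a coordinate $s$ vanishes on $\MS(F)$, then $F$ is locally constant in the direction of $s$ \cite[Proposition 5.4.5]{KS}.
\item[{\rm (S4)}] A compactly supported Hamiltonian isotopy of $T^\ast X$ with time one map $\varphi$ gives an autoequivalence $K_\varphi$ of $\mathcal D(X\times\R)$ with $\ms(K_\varphi F)=\varphi(\ms(F))$ \cite{GKS}.
\end{enumerate}

On the symplectic side, we need the spectral norm of \cite{ViterboGF}, which we recall in terms of sheaves. The linear map
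\[
\iota:\overline{\R^{2n}}\times\R^{2n}\to T^\ast\R^{2n},\qquad ((x,p),(X,P))\mapsto (X,p;\,P-p,\,x-X)
\]
is symplectic and takes the diagonal to the zero section. Let $(\psi^s)_{s\in\R}$ be the isotopy generated by a compactly supported Hamiltonian $G_s$ that vanishes for $s\notin[0,1]$. Via $\iota$, the graphs of the $\psi^s$ compactify to a Hamiltonian isotopy of the zero section of $T^\ast S^{2n}$. By \cite{GKS} there is a sheaf
\[
F_\psi\in\mathcal D(S^{2n}\times\R_s\times\R_t)
\]
that equals $e(0)$ for $s<0$, does not depend on $s$ for $s>1$, and has $\tau>0$ on its microsupport away from the zero section. Writing $\sigma$ for the momentum dual to $s$, the set $\ms(F_\psi)$ is
\begin{equation}\label{eq:suspension}
\{(\iota(z,Z),s,\sigma)\mid Z=\psi^s(z),\ \sigma=G_s(Z)\},
\end{equation}
together with the zero covectors over the point at infinity. The cohomology of $F_\psi$ on $\{s>1\}$ is $H^\ast(S^{2n},k)$. For a nonzero class $\alpha$, let $c(\alpha,\psi)$ be the infimum of all $t$ such that $\alpha$ has nonzero restriction to $S^{2n}\times\{2\}\times\{t\}$. These are the usual spectral invariants, see \cite{Vichery}, \cite[Section 4]{ViterboSupports} and \cite[Section 5]{GV}. With $\mu$ the class of top degree, one sets
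\[
\gamma(\psi^1)=c(\mu,\psi)-c(1,\psi).
\]
By \cite{ViterboGF}, this is a conjugation invariant norm on $\Ham(\R^{2n})$ that is bounded by the Hofer norm, and $c(\mu,\psi)\leq 0$ if $G\leq 0$.

\begin{definition}[\cite{ViterboSupports}] A closed set $V\subset\R^{2n}$ is $\gamma$-coisotropic at $z\in V$ if there is some $r>0$ such that for all $\eta>0$,
\[
\inf\{\gamma(\varphi)\mid \varphi\in\Ham(B_r(z)),\ \varphi(V)\cap B_\eta(z)=\emptyset\}>0.
\]
We let $V^\gamma$ be the set of these points, and call $V$ $\gamma$-coisotropic if $V^\gamma=V$.
\end{definition}

Replacing $\gamma$ by the Hofer norm gives Usher's local rigidity.

\section{The test sheaves}

We want to detect $\ms(F)$ by a family of tests that is closed under products. For $p\in\R$ and $r>0$, consider the sheaf
\[
E_{p,r}=k_{\{(y,t)\,\mid\, py+2r|y|\,\leq\, t\,<\,py+r|y|+r^2\}}\in\mathcal D(\R\times\R).
\]
It is the fibre of $e(f)\to e(g)$ for the convex functions
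\[
f(y)=py+2r|y|,\qquad g(y)=py+\max(2r|y|,\,r|y|+r^2).
\]
Thus it lies in the Tamarkin category, it has compact support contained in $\{|y|\leq r\}$, and $|\xi+p\tau|\leq 2r\tau$ on its microsupport.

\begin{definition} A box is a subset
\[
Q=\prod_{i=1}^n\,[x_i-r_i,x_i+r_i]\times[p_i-2r_i,p_i+2r_i]\subset (T^\ast\R)^n
\]
with all $r_i>0$. Let $E^{(i)}_{p_i,r_i}\in\mathcal D(\R^n\times\R)$ be the sheaf $E_{p_i,r_i}$ placed in the $(y_i,t)$-plane, and let $E_Q$ be the convolution of these $n$ sheaves. For $F\in\mathcal D(\R^n\times\R)$, put
\[
w_Q(F)=(E_Q\star F)|_{\{x\}\times\R}\in\mathcal D(\R).
\]
\end{definition}

The shape of $E_{p,r}$ is chosen for the sake of the next lemma.

\begin{lemma}\label{lem:summand} Let $u\leq v$ be convex functions on $\R^n$ that are $r$-Lipschitz in the $i$-th variable. Assume that the closed support of $L=k_{\{u\leq t<v\}}$ lies in $\{|t|<r^2/2\}$. Then $L$ is a direct summand of $E^{(i)}_{0,r}\star L$.
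\end{lemma}

\begin{proof} Take $f$ and $g$ as above, with $p=0$, and place $e(f)$ and $e(g)$ in the $(y_i,t)$-plane. The fibres of the addition map that occur in $e(f)\star e(u)$ and $e(g)\star e(u)$ are convex, and they are compact as $g\geq f=2r|y_i|$. By the Lipschitz condition, the fibre over $(x,t)$ is nonempty precisely for $t\geq u(x)$ in the first case, and for $t\geq u(x)+r^2$ in the second. Hence
\[
e(f)\star e(u)=e(u),\qquad e(g)\star e(u)=e(u+r^2),
\]
and the same holds for $v$, compatibly with restriction. So $E^{(i)}_{0,r}\star L$ is the fibre of a map $L\to T_{r^2}L$. This map is zero, because its source and target have disjoint closed supports.
\end{proof}

\begin{proposition}\label{prop:test} Let $F\in\mathcal D(\R^n\times\R)$ and let $Q$ be a box.
\begin{enumerate}
\item[{\rm (i)}] If $\ms(F)\cap Q=\emptyset$, then $w_Q(F)=0$.
\item[{\rm (ii)}] If $E_Q\star F$ vanishes on $O\times\R$ for an open set $O\subset\R^n$, then $\ms(F)$ does not meet $O\times\prod_i(p_i-r_i,p_i+r_i)$.
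\end{enumerate}
In particular, $\ms(F)$ misses an open set $U$ if and only if $w_Q(F)=0$ for all boxes $Q\subset U$.
\end{proposition}

\begin{proof} In (i), the sheaf $E_Q\star F$ is locally constant near $\{x\}\times\R$ by (S2). It also lies in the Tamarkin category. Since a closed half-line has no compactly supported cohomology, it vanishes there.

For (ii), we can assume $p=0$, using the automorphism $(y,t)\mapsto(y,t-p\cdot y)$ of $\R^n\times \R$. Let $x_0\in O$, and choose $q\in\R^n$ and $\kappa>0$ with $|q_i|+\kappa\leq r_i$ for all $i$. Put $\ell(y,t)=t-q\cdot y$ and consider the truncated cones
\[
L_h=k_{\{\kappa\|y\|_1\leq \ell(y,t)<h\}}.
\]
For all small $h>0$, Lemma~\ref{lem:summand} applies to $L_h$ in each variable. Thus $L_h\star F$ is a summand of $L_h\star E_Q\star F$, and vanishes over a neighborhood of $x_0$ that is independent of $h$. With $C=\{\ell\leq-\kappa\|y\|_1\}$, the stalk of $L_h\star F$ at a point $v\in\R^n\times\R$ is
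\[
R\Gamma_c\big((v+C)\cap\{\ell>\ell(v)-h\},F\big).
\]
The vanishing of these complexes is the criterion of \cite[Proposition 5.1.1 (3)]{KS} for $(x_0,t;d\ell)\notin\MS(F)$. This holds for all $t$ and for all $(x_0,q)$ in the open set in question, which therefore misses $\ms(F)$.
\end{proof}

For a sheaf $F\in\mathcal D(\R^n\times\R^m\times\R)$ and a box $Q'\subset\R^{2m}$, the same formula defines $w_{Q'}(F)\in\mathcal D(\R^n\times\R)$. By base change, $w_{Q\times Q'}=w_Q\circ w_{Q'}$. This gives the following form of the K\"unneth formula for microsupports, cf.~\cite{KSZ}, \cite{Zhang}.

\begin{corollary}\label{cor:kunneth} Let $U\subset\R^{2n}$ and $U'\subset\R^{2m}$ be open. Then $\ms(F)$ misses $U\times U'$ if and only if $\ms(w_{Q'}F)$ misses $U$ for all boxes $Q'\subset U'$.

In particular, if $V$ carries no sheaf in $W$, and $\ms(F)$ misses $(W\setminus V)\times U'$, then $\ms(F)$ misses $W\times U'$.\qed
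\end{corollary}

We can also recall the involutivity theorem in the form that we need. In \cite{GV} it is stated for the conic microsupport of a bounded complex, but the argument there gives the following.

\begin{theorem}[Guillermou--Viterbo]\label{thm:GV} For all $F\in\mathcal D(\R^n\times\R)$, the set $\ms(F)$ is $\gamma$-coisotropic. Hence $V^\sh\subset V^\gamma$ for every closed set $V$.
\end{theorem}

\begin{proof} Convolution with $k_{\{0\}\times[0,\infty)}$ does not change $\ms(F)$, so we can assume that $F$ is in the Tamarkin category. Let $\varphi_j\in\Ham(B_r(z))$ satisfy $\gamma(\varphi_j)\to 0$, and assume that all $\varphi_j(\ms(F))$ miss $B_\eta(z)$. By \cite[Sections 5, 6]{GV}, cf.~also \cite{AsanoIke}, the kernels quantizing the $\varphi_j$ converge to the identity kernel in the interleaving distance. (The base is compact in \cite{GV}; one can embed the ball into the cotangent bundle of a torus.) Thus for every $\epsilon>0$, the map $F\to T_\epsilon F$ factors through a translate of some $K_{\varphi_j}F$.

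Let $Q\subset B_\eta(z)$ be a box and $M=w_Q(F)$. As $w_Q(K_{\varphi_j}F)=0$, all maps $M\to T_\epsilon M$ vanish. But $M_t=\operatorname{colim}_{\epsilon\to0}M_{t+\epsilon}$ along these maps, so $M=0$. By Proposition~\ref{prop:test}, $z\notin\ms(F)$.
\end{proof}

\section{Cutting off Hamiltonians}

Fix a closed set $V\subset\R^{2n}$. Choose smooth functions $\chi_j:\R^{2n}\to[0,1]$ that vanish near $V$ and are equal to $1$ outside the $1/j$-neighborhood of $V$. For a Hamiltonian $H$, the flow of $\chi_jH$ fixes $V$. The next theorem says when it is close to the flow of $H$.

\begin{theorem}\label{thm:cutoff} Let $H:\R^{2n}\to\R_{\geq0}$ be smooth with compact support. Assume that for all $c>0$, the set $V$ carries no sheaf in $W_c=\{H>c\}$. Then
\[
\gamma(\varphi_H^{-1}\circ\varphi^1_{\chi_jH})\to 0\qquad\text{as } j\to\infty.
\]
\end{theorem}

\begin{proof} Let $\lambda:\R\to[0,1]$ be smooth and nondecreasing, with $\lambda(s)=0$ for $s\leq0$ and $\lambda(s)=1$ for $s\geq1$. The isotopy $\psi_j^s=\varphi_H^{-\lambda(s)}\circ\varphi_{\chi_jH}^{\lambda(s)}$ is generated by
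\[
G_{j,s}=\lambda'(s)\,\big((\chi_j-1)H\big)\circ\varphi_H^{\lambda(s)}\leq 0.
\]
So $c(\mu,\psi_j)\leq0$, and it suffices to show $\liminf_j c(1,\psi_j)\geq0$. Put $F_j=F_{\psi_j}$, and form the limit
\[
F=\operatorname{cofib}\Big(\bigoplus_jF_j\to\prod_jF_j\Big)\in\mathcal D(S^{2n}\times\R_s\times\R_t).
\]
The main point is to show that $\sigma=0$ on $\ms(F)$.

The sheaf $F$ does not change if finitely many $F_j$ are omitted. Therefore (S1) and \eqref{eq:suspension} show that $\sigma=0$ near the point at infinity, and that over $\R^{2n}$, in the coordinates $(z,Z,s,\sigma)$ given by $\iota$, we have
\[
\ms(F)\subset\{\sigma=0\}\cup\{\varphi_H^{\lambda(s)}(Z)\in V,\ -\lambda'(s)H(Z)\leq\sigma\leq0\}.
\]
The time one map of the Hamiltonian $\lambda(s)H(Z)$ is
\[
\Phi(z,Z,s,\sigma)=\big(z,\,\varphi_H^{\lambda(s)}(Z),\,s,\,\sigma+\lambda'(s)H(Z)\big).
\]
It takes $\{\sigma=0\}$ to $\{\sigma=\lambda'(s)H(Z)\}$, and
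\begin{equation}\label{eq:bound}
\Phi(\ms(F))\subset\{\sigma=\lambda'(s)H(Z)\}\cup\{Z\in V,\ 0\leq\sigma\leq\lambda'(s)H(Z)\}.
\end{equation}
We have to exclude from $\Phi(\ms(F))$ any point $(z_0,Z_0,s_0,\sigma_0)$ with $0\leq\sigma_0<\lambda'(s_0)H(Z_0)$. For such a point, choose $c>0$ with $\sigma_0<c\lambda'(s_0)$ and $c<H(Z_0)$. Let $U'$ be a bounded open neighborhood of $(z_0,s_0,\sigma_0)$ on which $\sigma<c\lambda'(s)$. We view $U'$ as an open subset of $T^\ast\R^{n+1}$, by changing the sign of the momentum of $z$. Then $W_c\times U'$ contains our point, and $\sigma<\lambda'(s)H(Z)$ on this set. So by \eqref{eq:bound}, $\Phi(\ms(F))$ misses $(W_c\setminus V)\times U'$.

Together with the linear changes of coordinates, $\Phi$ is a symplectomorphism of $T^\ast\R^{2n+1}$. On any bounded set, it agrees with an element of $\Ham(T^\ast\R^{2n+1})$. By (S4), there is thus a sheaf $F'\in\mathcal D(\R^n\times\R^{n+1}\times\R)$ such that $\ms(F')$ and $\Phi(\ms(F))$ agree inside $W_c\times U'$. Now Corollary~\ref{cor:kunneth} and the hypothesis on $W_c$ show that they miss $W_c\times U'$. This proves that $\sigma=0$ on $\ms(F)$.

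Let $\varsigma$ be the variable dual to $s$ before reduction, so that $\sigma=-\varsigma/\tau$. The $G_j$ are bounded by a common constant $A$, so $|\varsigma|\leq A\tau$ on all $\MS(F_j)$, and hence on $\MS(F)$. It follows that $\varsigma=0$ on all of $\MS(F)$, and $F$ is constant in the direction of $s$ by (S3). All $F_j$ vanish on $\{s<0,\,t<0\}$. Therefore $F$ vanishes on $\{t<0\}$.

Finally, fix $\epsilon>0$ and put $S=S^{2n}\times\{2\}\times\{-\epsilon\}$. As $S$ is compact and $F|_S=0$, we get
\[
\bigoplus_jH^0(S,F_j)=H^0\Big(S,\bigoplus_jF_j\Big)\cong H^0\Big(S,\prod_jF_j\Big).
\]
The classes $1\in H^0(\{s>1\},F_j)$ combine to a class with coefficients in $\prod_jF_j$. By the displayed isomorphism, its restriction to $S$ has only finitely many nonzero components. This means that $c(1,\psi_j)\geq-\epsilon$ for almost all $j$.
\end{proof}

\begin{example} Let $V\subset\R^2$ be a closed half-line with endpoint $0$, and let $H$ be a radially decreasing bump function. Then $V$ carries no sheaf in any disc around $0$, so the theorem applies. The superlevel sets of $\chi_jH$ are discs with a thin slit. However, $V$ does carry a sheaf in a small disc around any of its other points, and the theorem does not apply to a bump function supported there. Thus the shape of $H$ matters.
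\end{example}

\section{The converse}

In the example, the Hamiltonians to which Theorem~\ref{thm:cutoff} applies have a maximum at the point that we want to move, so their flows fix it. This is overcome by taking differences.

Fix $r>0$. We call a smooth function $u$ on $\R^{2n}$ admissible if it has compact support in $B_{r/2}$ and $|du|\leq1/4$. Then $|u|\leq r/8$. The function
\[
g_u(z)=|z|+u(z)
\]
is proper, it has its unique minimum at $0$, and $\{g_u<r\}=B_r$.

\begin{proposition}\label{prop:hole} Assume that $V$ carries no sheaf in $\{g_u<c\}$, for all admissible $u$ and all $c\leq r$. Then there are $\eta>0$ and $\varphi_j\in\Ham(B_r)$ with $\gamma(\varphi_j)\to0$ and $\varphi_j(V)\cap B_\eta=\emptyset$.
\end{proposition}

\begin{proof} Let $\mathcal G$ be the closure of $\Ham(B_r\setminus V)$ in $\Ham(B_r)$ with respect to $\gamma$. It is a subgroup, as the metric defined by $\gamma$ is bi-invariant. Let $\mathfrak g$ be the set of all $H\in C_c^\infty(B_r)$ whose flow lies in $\mathcal G$ at all times.

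Since $\gamma$ is bounded by the Hofer norm, $\mathfrak g$ is closed in $C^\infty_c(B_r)$ under uniform limits. It is clearly stable under scalars, and it is also stable under sums. Indeed, $\varphi_H^s\circ\varphi_{H'}^s$ is generated by $H+H'\circ\varphi_H^{-s}$, so its distance from $\varphi^s_{H+H'}$ is $O(s^2)$. By bi-invariance, the distance from $(\varphi_H^{s/m}\circ\varphi_{H'}^{s/m})^m$ to $\varphi_{H+H'}^s$ is then $O(1/m)$.

Let $u$ be admissible. Let $\theta:\R\to\R_{\geq0}$ be smooth and nonincreasing, constant near $(-\infty,u(0)]$, and zero near $[r,\infty)$. Then $\theta\circ g_u\in C_c^\infty(B_r)$, and its superlevel sets at positive levels are of the form $\{g_u<c\}$ with $c\leq r$. By Theorem~\ref{thm:cutoff}, applied to all positive multiples, $\theta\circ g_u\in\mathfrak g$. The function $\max(r-g_u,0)$ is a uniform limit of such functions, and
\[
u=\max(r-g_0,0)-\max(r-g_u,0).
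\]
Hence $u\in\mathfrak g$. By scaling, $C_c^\infty(B_{r/2})\subset\mathfrak g$.

The ball $B_{r/2}$ is not contained in $V$, as otherwise $V$ would carry in $B_r$ the sheaf $E_Q$, for a small box $Q$ around $0$. Cutting off a linear function, we find $u\in C_c^\infty(B_{r/2})$ such that $\varphi=\varphi_u^1$ takes a point outside $V$ to $0$. Then $\varphi(V)$ misses some ball $B_\eta$. As $\varphi\in\mathcal G$, there are $\psi_j\in\Ham(B_r\setminus V)$ converging to $\varphi$. The maps $\varphi_j=\varphi\circ\psi_j^{-1}$ satisfy $\gamma(\varphi_j)\to0$ and $\varphi_j(V)=\varphi(V)$.
\end{proof}

Thus, if $V$ is $\gamma$-coisotropic at $0$, it carries a sheaf in one of the sets $\{g_u<c\}$. It remains to see when the microsupport of this sheaf has to pass through $0$. By a stratified isotropic set, we mean a closed set with a locally finite Whitney stratification by smooth isotropic submanifolds. Closed subanalytic isotropic sets are examples.

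\begin{lemma}\label{lem:strata} Let $V\subset\R^{2n}$ be a stratified isotropic set, and let $A=\ms(F)\cap W$ be a local microsupport contained in $V$. Then the points of $A$ on strata of dimension $n$ are dense in $A$, and $A\cap S$ is open in $S$ for every stratum $S$.
\end{lemma}

\begin{proof} By Theorem~\ref{thm:GV} and \cite[Proposition 1.3]{GV}, $A$ is involutive. By \cite[Proposition 6.5.2]{KS}, it is therefore locally invariant under the Hamiltonian flow of any function that vanishes on it. Suppose that near a point $y\in A$, the set $A$ is contained in one stratum $S$. The Hamiltonian vector fields of the functions vanishing on $S$ span the symplectic orthogonal of $T_yS$. If $\dim S<n$, one of them is not tangent to $S$, which is impossible. So $\dim S=n$, and the flows show that $A$ contains a neighborhood of $y$ in $S$.

In any open set that meets $A$, this applies to a point of $A$ whose stratum has the largest possible dimension. This gives the first claim. It also shows that $A\cap V_n$ is open and closed in $W\cap V_n$, where $V_n$ is the union of the strata of dimension $n$.

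Now let $y\in A\cap S$ be arbitrary. By Thom's isotopy lemma \cite{Mather}, a neighborhood of $y$ in $V\cap W$ is homeomorphic, as a stratified space, to a product $D\times C$, where $D$ is a ball around $y$ in $S$. In this neighborhood, $A\cap V_n$ is a union of slices $D\times\{c\}$. Hence so is its closure $A$, and $D\subset A$.
\end{proof}

\begin{theorem}\label{thm:main} Let $V\subset\R^{2n}$ be closed.
\begin{enumerate}
\item[{\rm (i)}] One has $V^\sh\subset V^\gamma\subset\overline{V^\sh}$. In particular, a $\gamma$-coisotropic set is the closure of a union of local microsupports.
\item[{\rm (ii)}] If $V$ is a stratified isotropic set, then $V^\sh=V^\gamma$. In particular, $V$ is $\gamma$-coisotropic if and only if it is a union of local microsupports.
\end{enumerate}
\end{theorem}

\begin{proof} The inclusion $V^\sh\subset V^\gamma$ is Theorem~\ref{thm:GV}. For the rest, we move the point under consideration to $0$. It suffices to verify the hypothesis of Proposition~\ref{prop:hole} for all small $r$, as then $0\notin V^\gamma$.

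If $0\notin\overline{V^\sh}$, then $V$ carries no sheaf in any open subset of a small ball around $0$. This proves (i).

For (ii), assume that $0\in V\setminus V^\sh$. By Whitney's condition (b) at $0$, the angle between a point $y\in V\setminus\{0\}$ and the tangent space of its stratum tends to $0$ as $y\to0$. So for small $r$, the restriction of $|z|$ to any stratum has differential of norm at least $1/2$ at all points of $B_r\setminus\{0\}$. Consequently, for admissible $u$, the restriction of $g_u$ to a stratum has no critical point in $B_r\setminus\{0\}$.

Suppose that $W=\{g_u<c\}$ with $c\leq r$, and that $A=\ms(F)\cap W$ is nonempty and contained in $V$. The proper function $g_u$ attains its minimum on the closed set $\ms(F)$, necessarily at a point $y\in A$. By Lemma~\ref{lem:strata}, $y$ is a local minimum of $g_u$ on its stratum. Thus $y=0$, and $0\in V^\sh$, a contradiction.
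\end{proof}

\begin{warning} The sheaves in Theorem~\ref{thm:main} live on $\R^n\times\R$, they may have infinite-dimensional stalks, and their microsupport is controlled only in an open set. If $V$ is conic, we do not claim that they come from sheaves on $\R^n$.
\end{warning}

\section{Dependence on the coefficients}

We now compute $V^\sh$ for some polyhedral cones. Let $T\subset T^\ast\R$ be the tripod formed by the origin and the three legs
\[
a=\{x=0,\ p<0\},\qquad b=\{x>0,\ p=0\},\qquad c=\{x=0,\ p>0\}.
\]
Then $T^N\subset\R^{2N}$ is a stratified isotropic set. Its strata of dimension $N$ are the orthants $\omega_1\times\dots\times\omega_N$, indexed by words $\omega\in\{a,b,c\}^N$.

Fix $r>0$, and put $\Box=(-10r,10r)^2\subset T^\ast\R$ and $\Box'=(-r/4,r/4)^2$. For a leg $\ell$, let $U_\ell=\Box\setminus(T\setminus\ell)$, which is open. Consider the intervals
\[
I_a=[-2r,2r],\qquad I_b=\{2r\},\qquad I_c=[-2r,2r).
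\]
For $F\in\mathcal D(\R\times\R)$, let $m_\ell(F)\in\mathcal D(\R)$ be the compactly supported cohomology of $E_{0,r}\star F$ along $I_\ell$. There is a functorial fibre sequence
\begin{equation}\label{eq:triangle}
m_c\to m_a\to m_b.
\end{equation}

\begin{lemma}\label{lem:tripod} Let $F\in\mathcal D(\R\times\R)$ with $\ms(F)\cap\Box\subset T$.
\begin{enumerate}
\item[{\rm (i)}] If $\ms(F)$ misses $U_\ell$, then $m_\ell(F)=0$.
\item[{\rm (ii)}] If $m_a(F)=m_b(F)=0$, then $\ms(F)$ misses $\Box'$.
\end{enumerate}
\end{lemma}

\begin{proof} Put $G=E_{0,r}\star F$. By (S2), $|\xi|\leq2r\tau$ on $\MS(G)$. By Proposition~\ref{prop:test}, $G$ vanishes for $-9r<x<-r$. By (S2) and (S3), it is constant in the direction of $x$ for $r<x<9r$.

For $\ell=b$, part (i) is a case of Proposition~\ref{prop:test}. For $\ell=c$, the assumption gives $\xi\geq0$ on $\MS(G)$ over $|x|<9r$, while $\xi\leq0$ on the microsupport of $k_{(-2r,2r]\times\{0\}}$. So the convolution of these two sheaves is constant in the direction of $x$ for $|x|<7r$. It vanishes at $x=-4r$ and equals $m_c(F)$ at $x=0$. The case $\ell=a$ is the same, with $[-2r,2r)$ in place of $(-2r,2r]$; one uses here that $G$ vanishes at $x=-2r$.

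In (ii), $G$ vanishes for $r<|x|<9r$. Let $G'$ be the restriction of $G$ to $|x|\leq2r$, extended by zero. The points of $\ms(E_{0,r})$ with $|p|<r$ lie over $y=0$, so $\ms(G')\cap\{|p|<r\}\subset T$ by (S2). This set does not contain $(2r,0)$. By Lemma~\ref{lem:strata} it misses the leg $b$, and so it lies in $\{x=0\}$.

Now we apply the Fourier transform
\[
\widehat{G'}=\pi_!(G'\boxtimes k_\R),\qquad \pi(x,t,q)=(q,t-qx).
\]
It is an equivalence of Tamarkin categories that takes convolution to the tensor product \cite[Theorem 3.5]{Tamarkin}, \cite[Section 4]{Scholze}. The map $\pi$ is proper on the support. Thus a covector $\zeta\,dq+\tau\,dt$ in $\MS(\widehat{G'})$ over $q$ comes from a point $(x,t;-q\tau,\tau)\in\MS(G')$ with $\zeta=\tau x$ \cite[Proposition 5.4.4]{KS}. For $|q|<r$ this forces $\zeta=0$. So $\widehat{G'}$ is constant in the direction of $q$ on this interval, and its value at $q=0$ is $m_a(F)=0$. By the same estimate, the Fourier transform of $E_{0,r/4}$ is locally constant, hence zero, for $|q|>r/2$. It follows that $E_{0,r/4}\star G'=0$.

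Thus $E_{0,r/4}\star E_{0,r}\star F$ vanishes for $|x|<r$. By Lemma~\ref{lem:summand}, it has $E_{0,r/4}\star F$ as a summand, and we conclude by Proposition~\ref{prop:test}~(ii).
\end{proof}

For $F\in\mathcal D(\R^N\times\R)$ and a word $\omega$, let $m_\omega(F)\in\mathcal D(\R)$ be obtained by applying $m_{\omega_i}$ in the $i$-th variable, for all $i$.

\begin{corollary}\label{cor:cube} Assume that $\ms(F)\cap\Box^N\subset T^N$. If $\ms(F)\cap\Box^N$ misses the orthant $\omega$, then $m_\omega(F)=0$. If $m_\omega(F)=0$ for all $\omega\in\{a,b\}^N$, then $\ms(F)$ misses $(\Box')^N$.
\end{corollary}

\begin{proof} The functor $m_\ell$ in the first variable commutes with $w_{Q'}$ in the other variables. So by Corollary~\ref{cor:kunneth}, Lemma~\ref{lem:tripod}~(i) and Proposition~\ref{prop:test}, if $\ms(F)$ misses $U_\ell\times U'$ for an open set $U'$, then $\ms(m_\ell F)$ misses $U'$. In the first claim, $\ms(F)$ misses $\prod_iU_{\omega_i}$, and we apply this one variable at a time.

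Taking $U'=\Box^{N-1}\setminus T^{N-1}$, we also see that $\ms(m_\ell F)\cap\Box^{N-1}\subset T^{N-1}$. In the second claim, we can thus assume by induction that $\ms(m_aF)$ and $\ms(m_bF)$ miss $(\Box')^{N-1}$. Let $Q'\subset(\Box')^{N-1}$ be a box. Then $w_{Q'}(F)$ is killed by $m_a$ and $m_b$, and $\ms(w_{Q'}F)\cap\Box\subset T$ by Corollary~\ref{cor:kunneth}. By Lemma~\ref{lem:tripod}~(ii), $\ms(w_{Q'}F)$ misses $\Box'$. Now use Corollary~\ref{cor:kunneth} again.
\end{proof}

By removing orthants from $T^N$, one can impose conditions of group theory.

\begin{theorem}\label{thm:groups} Let $\Gamma$ be a finitely presented group and let $g\in\Gamma$. For all large $N$, there is a union of closed orthants $V\subset T^N$ with the following property: For any field $k$, the cone $V$ is $\gamma$-coisotropic at $0$ over $k$ if and only if $g-1$ is invertible on some nonzero $k[\Gamma]$-module.
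\end{theorem}

\begin{proof} Choose a finite connected simplicial complex $X$ with fundamental group $\Gamma$, and a full subcomplex $Y\subset X$ that is a circle representing the conjugacy class of $g$. For example, triangulate the mapping cylinder of a loop in a presentation complex, and subdivide. We assume that the vertices of $X$ are among $1,\dots,N$, and write $Y_0$ for the set of vertices of $Y$. Simplices are nonempty by convention.

For disjoint subsets $I,J\subset\{1,\dots,N\}$, let $\omega(I,J)$ be the word with $b$ at the places in $I$, with $c$ at the places in $J$, and with $a$ elsewhere. We call the following words forbidden:
\begin{enumerate}
\item[{\rm (1)}] $\omega(I,\emptyset)$, if $I$ is not a simplex of $X$;
\item[{\rm (2)}] $\omega(I,\{i\})$, if $I$ and $I\sqcup\{i\}$ are simplices of $X$;
\item[{\rm (3)}] $\omega(\emptyset,Y_0)$.
\end{enumerate}
Let $V$ be the closure of the union of all other orthants.

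Consider a cube $(M_I)_{I\subset\{1,\dots,N\}}$ of complexes of $k$-vector spaces, with maps $M_I\to M_{I'}$ for $I\subset I'$. Attach to $\omega(I,J)$ the total fibre of the face $(M_{I\cup J'})_{J'\subset J}$. The vanishing of these total fibres for the words (1) and (2) says that $M$ is supported on the simplices of $X$, and that all maps between simplices are isomorphisms. The cohomology groups of $M$ are then local systems on $X$, i.e.~$k[\Gamma]$-modules. Given this, the total fibre for (3) is a shift of the simplicial cochain complex of $Y$ with coefficients in $M$. It vanishes if and only if $g-1$ is invertible on all these modules.

Assume that $0\in V^\gamma$. By Theorem~\ref{thm:main}, there is a sheaf $F$ with $0\in\ms(F)$ and $\ms(F)\cap\Box^N\subset V$, for small $r$. For each $t\in\R$, the stalks $M_I=m_{\omega(I,\emptyset)}(F)_t$ form a cube, whose total fibres are the $m_\omega(F)_t$ by \eqref{eq:triangle}. By Corollary~\ref{cor:cube}, these vanish for all forbidden words, and the cube is nonzero for some $t$. One of its cohomology groups is the desired module.

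Conversely, such a module gives a nonzero cube $M$ of vector spaces whose total fibres vanish for all forbidden words. Let $F_0$ be the sheaf on $\R^N$, supported on $[0,\infty)^N$, that is constant with stalk $M_I$ on the face where exactly the coordinates in $I$ are positive, and whose generization maps are the maps of the cube. Put $F=F_0\boxtimes k_{[0,\infty)}$. Then $0\in\ms(F)\subset T^N$. Let $F_a$ and $F_b$ be the restrictions of $F$ to $x_1=0$ and $x_1=1$, and let $F_c$ be the fibre of $F_a\to F_b$. There are fibre sequences
\[
k_{(0,\infty)}\boxtimes F_b\to F\to k_{\{0\}}\boxtimes F_a,\qquad k_{\{0\}}\boxtimes F_c\to F\to k_{[0,\infty)}\boxtimes F_b .
\]
With our sign $p=-\xi/\tau$, the factors $k_{(0,\infty)}$, $k_{\{0\}}$ and $k_{[0,\infty)}$ contribute nothing over the legs $a$, $b$ and $c$, respectively. So over each leg $\ell$, the set $\ms(F)$ is contained in $\ell\times\ms(F_\ell)$. Repeating this in all variables, we see that $\ms(F)$ misses the forbidden orthants. By Lemma~\ref{lem:strata}, $\ms(F)$ is a union of closed orthants contained in $V$. Hence $0\in V^\sh\subset V^\gamma$.
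\end{proof}

\begin{corollary}\label{cor:fields} For all large $N$, the following subsets of $\R^{2N}$ exist.
\begin{enumerate}
\item[{\rm (i)}] A polyhedral Lagrangian cone that is $\gamma$-coisotropic over $k$ if and only if $k$ has characteristic $2$.
\item[{\rm (ii)}] A polyhedral Lagrangian cone that is $\gamma$-coisotropic in characteristic $0$, but not in characteristic $2$.
\item[{\rm (iii)}] A closed polyhedral Lagrangian that is locally rigid at each of its points, but is not $\gamma$-coisotropic over any field.
\end{enumerate}
\end{corollary}

\begin{proof} For (i), let $\Gamma=A_5$ and let $g$ be a $3$-cycle. As $A_5\cong\mathrm{SL}_2(\mathbb F_4)$, it acts on $\mathbb F_4^2$, and $g-1$ is invertible on this $\mathbb F_2[\Gamma]$-module. On the other hand, let $M$ be a module in characteristic different from $2$ on which $g-1$ is invertible. Decompose $M$ into the four eigenspaces of a Klein four-group normalized by $g$. The three nontrivial ones are permuted cyclically by $g$, so a nonzero vector $m$ in one of them would give the nonzero fixed vector $m+gm+g^2m$. Hence the four-group acts trivially. Since $A_5$ is simple, $g$ acts trivially, and $M=0$.

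Let $V$ be the cone of Theorem~\ref{thm:groups}, and let $V_1=\ms(F)\subset V$ for the sheaf $F$ built there from $\mathbb F_4^2$. Extension of scalars does not change microsupports, so $V_1$ is $\gamma$-coisotropic over all fields of characteristic $2$, by Theorem~\ref{thm:GV}. Over any other field, $V$ is not $\gamma$-coisotropic at $0$, and then neither is its subset $V_1$.

For (ii), construct $V_2$ in the same way from $\Gamma=\mathbb Z/2$, its generator $g$, and the sign representation over $\mathbb Q$. In characteristic $2$ one has $(g-1)^2=0$, so $V_2$ is not $\gamma$-coisotropic at $0$.

For (iii), take the union of $V_1$ and a translate of $V_2$, chosen so that neither cone contains the vertex of the other. Both cones are locally rigid, because the Hofer norm bounds the spectral norm over every field. So their union is locally rigid. For each field, it fails to be $\gamma$-coisotropic at one of the two vertices.
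\end{proof}

\begin{remark} There is no algorithm that decides whether a union of coordinate orthants is $\gamma$-coisotropic at $0$ over $\mathbb Q$. Indeed, let $\Gamma$ be a torsion-free finitely presented group with unsolvable word problem \cite{CollinsMiller}. The cone of Theorem~\ref{thm:groups} can be computed from a word representing $g$. If $g\neq1$, then $g-1$ is injective on $\ell^2(\Gamma)$, and hence invertible in the algebra of affiliated operators \cite[Chapter 8]{Lueck}. So the cone is $\gamma$-coisotropic at $0$ if and only if $g\neq1$.
\end{remark}

\section{Outlook}

For a general closed set, we have determined $V^\gamma$ only up to closure. Proposition~\ref{prop:hole} produces a sheaf in an almost round neighborhood of any point of $V^\gamma$, but without a stratification we cannot show that its microsupport reaches that point. A related global question also remains open: If a compact set contains no nonempty microsupport, can it be moved off some ball around each of its points by Hamiltonian diffeomorphisms of arbitrarily small spectral norm?

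Corollary~\ref{cor:fields} shows that local rigidity for the Hofer norm is not described by sheaves over any single field. It is natural to ask whether it is described by sheaves of spectra. The proof of Proposition~\ref{prop:hole} uses only that the metric is bi-invariant and bounded by the Hofer metric, so the missing ingredient is an analogue of Theorem~\ref{thm:cutoff}.

\end{document}
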